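\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Grading switching and integrable derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em grading switching} of Avitabile and Mattarei turns a grading of a
nonassociative algebra of characteristic $p$ into another, by means of a graded
derivation $D$ whose degree is annihilated by $p$.
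We extend it to degrees of any order $p^s$, and determine exactly when this is possible.
If $D$ belongs to a graded higher derivation of length $p^{s-1}$ with commuting terms,
the new grading is given by explicit polynomials in a Witt vector,
which for $s=1$ recover the Laguerre polynomials of the original method.
For an arbitrary graded derivation of a finite-dimensional cyclically graded algebra
over an algebraically closed field, we prove that the switched grading can be defined over the
original group if and only if $D$ is $p^{s-1}$-integrable.
The same condition governs all one-parameter deformations of the grading in the direction of $D$.
This follows from a local description of the variety of gradings, which turns out to be smooth.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero a derivation of a finite-dimensional algebra can be integrated to a formal
one-parameter group of automorphisms, and these carry any grading of the algebra to other gradings.
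In characteristic $p$ the integration may come to a halt after finitely many steps.
Yet a derivation which gives rise to no automorphism may still be able to move a grading,
and then the new grading can be quite unlike the old one.

This phenomenon was first exploited for root space decompositions of modular Lie algebras,
in the {\em toral switching} of Winter~\cite{Win}, Block and Wilson~\cite{BW}, and Premet~\cite{Pre}.
Mattarei~\cite{Mat05} carried it over to gradings of nonassociative
(that is, not necessarily associative) algebras,
using the Artin-Hasse exponential of a nilpotent derivation.
Avitabile and Mattarei~\cite{AM} then removed the nilpotency assumption.
Given a grading $A=\bigoplus_kA_k$ over $\Z/m\Z$ and a graded derivation $D$ of degree $d$,
subject to mild finiteness conditions, they built from Laguerre polynomials of degree $p-1$ a bijective
linear map $\LL_D$ such that $A=\bigoplus_k\LL_D(A_k)$ is again a grading.

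Their theorem, like its predecessors, requires $m\mid pd$.
When this fails, the remedy suggested in~\cite{AMsurvey} is to read the degrees modulo $\gcd(m,pd)$
before switching, which loses part of the grading.
The characterization of the Artin-Hasse series in~\cite{Mat06}
indicates that no better function of $D$ alone is to be expected.

Our goal is to replace the hypothesis $m\mid pd$ with a condition which is both necessary and sufficient.
Recall that $D$ is {\em $n$-integrable} if $\Id+tD$ extends to an automorphism of $A[t]/(t^{n+1})$.
Suppose that $d$ has order $p^s$ in the grading group.
Then the condition is that $D$ be $p^{s-1}$-integrable.
It is empty when $s=1$, which explains why it does not appear in~\cite{AM}.

We prove three results in this direction.
The first, Theorem~\ref{thm:commuting}, is an explicit switching, for algebras of any dimension graded
by any abelian group.
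It applies when $D$ can be integrated to order $p^{s-1}$ by commuting graded maps,
and its case $s=1$ contains the main theorem of~\cite{AM}.
The second, Theorem~\ref{thm:general}, assumes no commutativity, and concerns cyclic gradings of
finite-dimensional algebras over an algebraically closed field.
It says that the switched grading modulo $\gcd(m,pd)$ lifts to a grading modulo $m$ exactly when $D$ is
$p^{s-1}$-integrable.
For all but finitely many scalar multiples of $D$, the lift can be taken to be the image of the original
grading under a bijective linear map.
We do not know whether those finitely many exceptions ever occur.

The third result, Theorem~\ref{thm:deformation}, shows that the condition is not an artifact of the method.
A grading of a finite-dimensional algebra can be deformed in the direction of $D$, in any way at all,
if and only if $D$ is $p^{s-1}$-integrable.
If the order of $d$ is not a power of $p$, then $D$ must be integrable to infinite order.
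The theorem also says that the linear maps which send a given grading to a grading form a smooth variety.
Smoothness was known when the automorphism group scheme is smooth~\cite[Exp.~XI]{SGA3}, and for
elementary abelian $p$-groups it corresponds to the smoothness of the schemes of tori
of Farnsteiner and Voigt~\cite{FV,Far}.
In general the scheme of gradings is a local complete intersection by a theorem of Romagny~\cite{Rom};
our statement is about the underlying reduced scheme.

Section~\ref{sec:Witt} collects what we need on Witt vectors and higher derivations.
In Section~\ref{sec:polynomials} we introduce the polynomials which take over the role of the
Laguerre polynomials, and in Section~\ref{sec:commuting} we use them to switch gradings.

Section~\ref{sec:schemes} contains some lemmas on group schemes, from which we derive the second and
third results in Sections~\ref{sec:general} and~\ref{sec:deformations}.
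The examples in Section~\ref{sec:examples} show that some of our gradings are out of
reach of the original method.

\section{Witt vectors and higher derivations}\label{sec:Witt}

Throughout the paper $\F$ is a field of characteristic $p>0$, and $q=p^s$ with $s\ge1$.
We refer to~\cite{Haz} for the standard facts on Witt vectors recalled in this section.

For a commutative $\F_p$-algebra $R$, let $W_s(R)$ be the ring of Witt vectors $x=(x_0,\dots,x_{s-1})$.
Sums of such vectors are always Witt sums.
The $i$th coordinate of $x+y$ is a polynomial $S_i(x,y)$, which is homogeneous of weight $p^i$ if $x_j$
and $y_j$ have weight $p^j$.
We write $Fx=(x_i^p)_i$ for the Frobenius map, $V$ for the shift, and $[a]=(a,0,\dots,0)$.
Then
\[
x=\sum_iV^i[x_i],\qquad [a]x=(a^{p^i}x_i)_i,\qquad px=VFx.
\]
In particular, a Witt vector over a field is annihilated by $p^{s-i}$ exactly when its first $i$
coordinates vanish.

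The Artin-Hasse series $E_p(T)=\exp\bigl(\sum_{n\ge0}T^{p^n}/p^n\bigr)$ has $p$-integral coefficients.
We set $E(x)=\prod_{i<s}E_p(x_i)$.
For a Witt vector of infinite length, the logarithm of $\prod_iE_p(x_i)$ is linear in its ghost components.
This yields the identity of power series
\begin{equation}\label{eq:AH}
E(x)E(y)=E(x+y)\prod_{i\ge s}E_p\bigl(S_i(x,y)\bigr),
\end{equation}
where we read $x_j=y_j=0$ for $j\ge s$.

\begin{lemma}\label{lemma:section}
If $\F$ is algebraically closed, there is an additive map $\gamma\colon W_s(\F)\to W_s(\F)$ such that
$F\gamma(\rho)-\gamma(\rho)=\rho$ for all $\rho$.
\end{lemma}

\begin{proof}
The map $F-1$ is a surjective endomorphism of the $\Z/q\Z$-module $W_s(\F)$.
Its kernel $W_s(\F_p)\cong\Z/q\Z$ is an injective $\Z/q\Z$-module, and so $F-1$ has an additive section.
\end{proof}

Let $A$ be a nonassociative $\F$-algebra, with multiplication $\mu\colon A\otimes A\to A$.
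A {\em higher derivation} of length $n\le\infty$ is a sequence of linear maps $D_k\colon A\to A$,
for $0\le k\le n$, with $D_0=\Id$ and $D_k(ab)=\sum_iD_ia\cdot D_{k-i}b$.
Equivalently, $\sum_kD_kt^k$ is an automorphism of $A[t]/(t^{n+1})$, or of $A[[t]]$ if $n=\infty$.
A derivation is {\em $n$-integrable} if it is the term $D_1$ of such a sequence.

By a {\em Witt derivation} of length $s$ we mean a sequence $X=(X_0,\dots,X_{s-1})$ of commuting linear
maps of $A$ such that $X_i\circ\mu=\mu\circ S_i(X\otimes\Id,\Id\otimes X)$ for all $i$.
It follows that
\begin{equation}\label{eq:Leibniz}
f(X)\circ\mu=\mu\circ f(X\otimes\Id+\Id\otimes X)
\end{equation}
for every polynomial $f$ in $s$ indeterminates.
If $A$ is graded, we say that $X$ is {\em graded of degree $d$} when each $X_i$ is graded of degree $p^id$.
A Witt derivation of length one is just a derivation.

\begin{lemma}\label{lemma:higher}
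Let $(D_k)$ be a higher derivation of length $p^{s-1}$ with commuting terms,
where $D_k$ is graded of degree $kd$.
Then there is a graded Witt derivation $X$ of length $s$ and degree $d$,
whose terms are polynomials in the $D_k$, with $X_0=D_1$.
\end{lemma}

\begin{proof}
Over any commutative ring, a series with constant term $1$ is uniquely a product
$\prod_{k\ge1}(1-a_kt^k)^{-1}$.
The map which sends it to $(a_1,a_p,\dots,a_{p^{s-1}})$ is the projection of big Witt vectors onto $W_s$.
It only depends on the terms of degree up to $p^{s-1}$, and it turns products into Witt sums.
Let $X$ be the image of $\Phi=\sum_kD_kt^k$.
Then $X_0=D_1$, and $X_i$ is a polynomial of weight $p^i$ in the $D_k$, if $D_k$ has weight $k$.
The coefficients of $\Phi$ and those of $(\Phi\otimes\Id)(\Id\otimes\Phi)$ are intertwined by $\mu$.
Hence so are the coordinates of their images, which are $X$ and $X\otimes\Id+\Id\otimes X$.
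\end{proof}

\section{A Witt vector analogue of $L_{p-1}^{(\alpha)}(X)$}\label{sec:polynomials}

The Artin-Hasse series cannot be evaluated on a linear map with nonzero eigenvalues.
We show that a certain quotient of such series is a polynomial, and hence can be.
The idea of gaining convergence by dividing a series by its Frobenius transform comes from Dwork's
splitting functions~\cite{Dwo}; see~\cite{Pul} for versions of those involving Witt vectors.

Set $\Lambda=\F_p[z]/(z^q-1)=\F_p[u]/(u^q)$, where $u=z-1$, and
\[
\theta(T,z)=\frac{E_p(zT)\,E_p(T^p)}{E_p(T)\,E_p(zT^p)}\in\Lambda[[T]].
\]

\begin{lemma}\label{lemma:theta}
The series $\theta(T,z)$ belongs to $\Lambda[T]$.
If $q=p$, then
\begin{equation}\label{eq:theta}
\theta(T,z)=\exp(uT)\exp\bigl((\log z-u)T^p\bigr),
\end{equation}
where the logarithm and the exponentials are truncated before degree $p$.
\end{lemma}

\begin{proof}
View the defining quotient as a series with coefficients in $\Z_p[u]/(u^q)$.
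Its logarithm, computed over $\Q_p[u]/(u^q)$, is $\sum_{n\ge0}(\ell_n-\ell_{n-1})T^{p^n}$,
where $\ell_{-1}=0$ and
\[
\ell_n=\frac{z^{p^n}-1}{p^n}=\sum_{k=1}^{q-1}\binom{p^n-1}{k-1}\frac{u^k}{k}
\qquad\text{for $n\ge 0$.}
\]
The sequence $\ell_n$ converges $p$-adically, and so the coefficients of $\log\theta$ tend to zero.
The series with this property form a $\Q_p$-algebra.
Because $u$ divides $\log\theta$, that algebra contains $\theta=\sum_{k<q}(\log\theta)^k/k!$.
Thus the coefficients of $\theta$ are integral and tend to zero, whence almost all of them vanish modulo $p$.

If $q=p$, all the denominators $k$ and $k!$ above are prime to $p$.
We have $\ell_0=u$, and $\ell_n\equiv\log z\pmod p$ for $n\ge1$.
Equation~\eqref{eq:theta} follows.
\end{proof}

For example, $\theta=1+uT+u^2(T^2+T^4)+u^3(T^4+T^5)$ when $q=4$.

Let $Z=(Z_0,\dots,Z_{s-1})$ be a Witt vector of indeterminates.
We define polynomials $L_j\in\F_p[Z]$, for $j\in\Z/q\Z$, by
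\begin{equation}\label{eq:C}
C(Z,z)=\prod_{i=0}^{s-1}\theta\bigl(Z_i,z^{p^i}\bigr)=\sum_jL_j(Z)\,z^j.
\end{equation}
Setting $z=1$ shows that $\sum_jL_j=1$.

When $s=1$, Equation~\eqref{eq:theta} reads $C(Z,z)=z^{\alpha}\exp(-uX)$,
with $\alpha=Z^p$ and $X=Z^p-Z$.
The coefficient of $z^0$ in an element $c\in\Lambda$ is then the coefficient of $u^{p-1}$ in $z^{p-1}c$.
Therefore,
\begin{equation}\label{eq:Laguerre}
L_0(Z)=\sum_{k=0}^{p-1}\binom{\alpha+p-1}{p-1-k}\frac{(-X)^k}{k!}=L_{p-1}^{(\alpha)}(X)
\qquad\text{if $s=1$,}
\end{equation}
which is the Laguerre polynomial used in~\cite{AM}.
The next result takes the place of the functional equation proved there.

\begin{prop}\label{prop:C}
Set $X=FZ-Z$.
\begin{enumerate}
\item The ring $\F_p[Z]$ is generated by the elements $X_i$ and $Z_i^q$.
It has a grading over $\Z/q\Z$ in which they have weights $p^i$ and $0$, respectively.
\item If $Z'$ is another Witt vector of indeterminates, then
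\[
C(Z+Z',z)=C(Z,z)\,C(Z',z).
\]
\item Write $f^{[z]}=\sum_kf_kz^k$, where $f_k$ is the component of weight $k$ of $f$.
Then $C(Z,z)\,L_j^{[z]}=z^jL_j$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
The linear part of $X_i$ is $-Z_i$, and hence $\F_p[[Z]]=\F_p[[X]]$.
Grade this ring over $\Z/q\Z$ by giving $X_i$ weight $p^i$.
Every $q$th power has weight zero.
The equation $Z=F^sZ-\sum_{k<s}F^kX$ shows that the homogeneous elements $X_i$ and $Z_i^q$ generate
$\F_p[Z]$, which is therefore a graded subring.
This proves~(1).

For $i\ge s$ we have $S_i([z]x,[z]y)=z^{p^i}S_i(x,y)=S_i(x,y)$.
Hence Equation~\eqref{eq:AH} implies that $\phi(x)=E(x)/E([z]x)$ satisfies $\phi(x+y)=\phi(x)\phi(y)$.
Applying this to $X=\sum_i\bigl(V^i[Z_i^p]-V^i[Z_i]\bigr)$ we find
\begin{equation}\label{eq:quotient}
C(Z,z)=E(X)/E([z]X).
\end{equation}
Assertion~(2) follows because $X$ depends additively on $Z$.

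The map $f\mapsto f^{[z]}$ is the substitution of $[z]X$ for $X$.
Writing $E$ for $E(X)$, Equation~\eqref{eq:quotient} says that $C=E\cdot(E^{-1})^{[z]}$, whence
\begin{equation}\label{eq:Lj}
L_j=E\cdot(E^{-1})_j.
\end{equation}
Consequently, $C\,L_j^{[z]}=C\,E^{[z]}z^j(E^{-1})_j=z^jL_j$.
\end{proof}

For $s=1$, $j=0$ and $p$ odd, Equation~\eqref{eq:Lj} is an identity found in~\cite{AM23}.

\section{The commuting case}\label{sec:commuting}

Let $G$ be an abelian group.
We write $\eps^g$, for $g\in G$, for the standard basis of the group algebra $\F G$.
A vector space decomposition $A=\bigoplus_{g\in G}A_g$ is encoded by its {\em grading operator},
the $\F G$-linear map $\sigma$ of $A\otimes\F G$ which multiplies $A_g$ by $\eps^g$.
The decomposition is a grading of the algebra $A$ exactly when $\sigma$ is an algebra automorphism.

Let $X$ be a Witt derivation of length $s$.
For $\rho\in W_s(\F)$, let $A^{(\rho)}$ be the largest subspace on which all the maps $X_i-\rho_i$ are
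locally nilpotent.
Let $\Gamma$ be the additive group generated by those $\rho$ with $A^{(\rho)}\neq0$.

\begin{theorem}\label{thm:commuting}
Let $A=\bigoplus_{g\in G}A_g$ be a graded nonassociative algebra over $\F$, and let $X$ be a graded Witt
derivation of length $s$ and degree $d$, where $p^sd=0$.
Assume that $A=\bigoplus_\rho A^{(\rho)}$, and let $\gamma\colon\Gamma\to W_s(\F)$ be an additive map with
$F\gamma(\rho)-\gamma(\rho)=\rho$.
Let $Z$ be the sequence of linear maps given on $A^{(\rho)}$ by
\begin{equation}\label{eq:Z}
Z=\gamma(\rho)-\sum_{n\ge0}F^n(X-\rho).
\end{equation}
Let $\LL_X$ act on $A^{(0)}$ as $L_0(Z)$, and on $A^{(\rho)}$, for $\rho\neq0$, as
\[
L_{-kp^i}(Z)\,X_i^k,
\]
where $\rho_i$ is the first nonzero coordinate of $\rho$, and $k$ is the least nonnegative integer with
$L_{-kp^i}(\gamma(\rho))\neq0$.

Then $\LL_X$ is well defined and bijective, and $A=\bigoplus_{g\in G}\LL_X(A_g)$ is a grading of $A$.
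Its grading operator is $C(Z,\eps^d)\,\sigma$.
\end{theorem}

If $\F$ is algebraically closed and the $X_i$ are locally finite, then the required decomposition exists,
and so does $\gamma$ by Lemma~\ref{lemma:section}.
Lemma~\ref{lemma:higher} supplies $X$ from any graded higher derivation of length $p^{s-1}$ with
commuting terms.

\begin{proof}
Each element of $A^{(\rho)}$ lies in a finite-dimensional subspace of $A^{(\rho)}$ invariant under $X$.
On such a subspace the coordinates of $X-\rho$ are nilpotent.
Hence the sum in Equation~\eqref{eq:Z} is finite there, each $Z_i$ is a polynomial in $X$,
and $Z_i-\gamma(\rho)_i$ is nilpotent.
Thus the $Z_i$ are well defined and commute, and $FZ-Z=\rho+(X-\rho)=X$.

Equation~\eqref{eq:Leibniz} shows that $\mu$ maps $A^{(\rho)}\otimes A^{(\rho')}$ into $A^{(\rho+\rho')}$.
The right-hand side of Equation~\eqref{eq:Z} is additive in the pair $(X,\rho)$.
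Another application of Equation~\eqref{eq:Leibniz} then shows that $Z$ is a Witt derivation.
We may substitute $\eps^d$ for $z$ because $qd=0$, and Proposition~\ref{prop:C}(2) gives
\[
C(Z,\eps^d)\circ\mu=\mu\circ\bigl(C(Z,\eps^d)\otimes C(Z,\eps^d)\bigr).
\]
Therefore, $\sigma'=C(Z,\eps^d)\sigma$ is an endomorphism of the algebra $A\otimes\F G$.
The subspaces $A'_g=\{a\in A:\sigma'a=\eps^ga\}$ are independent, and satisfy $A'_gA'_h\subseteq A'_{g+h}$.
It remains to prove that $\LL_X$ is well defined, bijective, and maps $A_g$ into $A'_g$.

The maps $(X_i-\rho_i)^q=X_i^q-\rho_i^q$ have degree zero, and so each $A^{(\rho)}$ is a graded subspace.
The maps $Z_i^q$ also have degree zero, because locally on $A^{(\rho)}$ they are polynomials in the $X_l^q$.
By Proposition~\ref{prop:C}(1), if $f\in\F_p[Z]$ has weight $j$ then the map $f(Z)$ has degree $jd$.
Using Proposition~\ref{prop:C}(3) with $z=\eps^d$ we find, for $a\in A_g$,
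\[
\sigma'L_j(Z)a=\eps^g\,C(Z,z)L_j^{[z]}(Z)a=\eps^{g+jd}L_j(Z)a.
\]
Hence $L_j(Z)A_g\subseteq A'_{g+jd}$.
Because $X_i^k$ has degree $kp^id$, each map $L_{-kp^i}(Z)X_i^k$ sends $A_g$ into $A'_g$.

A polynomial $f(Z)$ acts bijectively on $A^{(\rho)}$ whenever $f(\gamma(\rho))\neq0$.
For $\rho=0$ we have $\gamma(\rho)=0$ and $L_0(0)=1$.
Now let $\rho_i$ be the first nonzero coordinate of $\rho$.
Then $p^{s-i}$ annihilates $\rho$, hence also $\gamma(\rho)$,
and so the first $i$ coordinates of $\gamma(\rho)$ vanish.
By Equation~\eqref{eq:C}, $C(\gamma(\rho),z)$ is a polynomial in $z^{p^i}$.
It is nonzero, because it takes the value $1$ at $z=1$.
Thus the integer $k$ of the statement exists, and both $L_{-kp^i}(Z)$ and $X_i$ are bijective on $A^{(\rho)}$.
\end{proof}

\begin{rem}\label{rem:AM}
The case $s=1$ contains~\cite[Theorem~5.1]{AM}.
There $X=D$ is a derivation with $D^{p^r}$ diagonalizable, $g$ is a $p$-polynomial with
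$g(D)^p-g(D)=D^{p^r}$, and $h(T)=\sum_{i=1}^{r-1}T^{p^i}$.
Take $\gamma(\rho)=g(\rho)-h(\rho)-\rho$.
Then $Z^p=Z+D=g(\rho)-h(D)$ on $A^{(\rho)}$.
By~\cite[Lemma~2.1]{AM} all roots of $L_0$ lie in $\F_p^\ast$,
whereas $\gamma(\rho)\notin\F_p$ for $\rho\neq0$.
Hence $k=0$, and by Equation~\eqref{eq:Laguerre} our map acts on $A^{(\rho)}$ as
$L_{p-1}^{(g(\rho)-h(D))}(D)$, just as theirs does.
\end{rem}

\begin{rem}\label{rem:nilpotent}
If the $X_i$ are locally nilpotent, Equation~\eqref{eq:Lj} shows that $\LL_X$ differs from $E(X)$ by an
invertible factor of degree zero.
The new grading then has components $E_p(X_0)\cdots E_p(X_{s-1})A_g$.
This extends the main theorem of~\cite{Mat05}.
\end{rem}

We call any grading produced by the case $s=1$ of Theorem~\ref{thm:commuting}, with $X=D$ and some choice
of $\gamma$, a {\em Laguerre switching along $D$} of the given grading.

\section{Local equations for subgroup schemes}\label{sec:schemes}

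From now on $\F$ is algebraically closed and $A$ is finite-dimensional.
Let $\GL$ be the general linear group of $A$, and let $H$ be a closed subgroup scheme.
The main example is the automorphism group scheme $\Aut(A)$, but we need others too.
We rely on two classical results.

The first is Chevalley's theorem, with the resulting construction of quotients
\cite[II, \S2, 3.5, and III, \S3, no.~5]{DG}.
There is a finite-dimensional right $\GL$-module $U$ with a line $\F w$ whose scheme-theoretic stabilizer is $H$.
The orbit $O$ of this line is a locally closed subvariety of the projective space of $U$,
and the orbit map $\pi\colon\GL\to O$ is faithfully flat and identifies $O$ with $H\backslash\GL$.

The second is the structure theorem of Dieudonn\'e and Cartier~\cite[III, \S3, no.~6]{DG}.
The completed local ring of $H$ at the identity is isomorphic to
\begin{equation}\label{eq:DC}
\F[[T_1,\dots,T_n]]/\bigl(T_1^{p^{a_1}},\dots,T_k^{p^{a_k}}\bigr)
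\end{equation}
for some $k\le n$.
By allowing some $a_j$ to be zero we may take $n=\dim\GL$.

Let $I$ be the ideal of $H$.
For $e\ge0$, the ideal $I_e=\{f:f^{p^e}\in I\}$ is a Hopf ideal, because $\F$ is perfect.
It defines a subgroup scheme $H_e$, whose Lie algebra we denote by $\h_e$.
We have $H=H_0\supseteq H_1\supseteq\cdots$ and $(H_e)_1=H_{e+1}$.

Consider a decomposition $A=\bigoplus_{g\in G}A_g$, with grading operator $\sigma\in\GL(\F G)$.
Its {\em reduction} modulo a subgroup $N$ of $G$ is obtained by reading degrees in $G/N$,
and we call the original decomposition a {\em lift} of its reduction.
We write $\sigma_e$ for the grading operator of the reduction modulo $G[p^e]=\{g\in G:p^eg=0\}$.
We abbreviate $\sigma\in H(\F G)$ to $\sigma\in H$, and similarly for points over other rings.
The kernel of $\F G\to\F[G/G[p^e]]$ consists of the elements whose $p^e$th power is zero.
Consequently,
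\begin{equation}\label{eq:reduce}
\sigma\in H\quad\text{implies}\quad\sigma_e\in H_e.
\end{equation}

Our first lemma is a form of the structure theorem which is compatible with $\sigma$.
Differentials of functions on $\GL$ are taken at the identity, and so are linear forms on $\End(A)$.

\begin{lemma}\label{lemma:coordinates}
Suppose that $\sigma\in H$.
There are rational functions $x_1,\dots,x_r$ on $\GL$, regular and vanishing at the identity and with
linearly independent differentials, integers $e_i\ge0$, and elements $h_i\in G$,
with the following properties.
\begin{enumerate}
\item For $0\le a\le e_i$, the function $f=x_i^{p^{e_i-a}}$ is invariant under left translation by $H_a$,
and $f(P\sigma_a)=\eps^{h}f(P)$, where $h$ is the class of $p^{e_i-a}h_i$ modulo $G[p^a]$.
\item The Lie algebra $\h_e$ is the common kernel of the $dx_i$ with $e_i\le e$.
\item The functions $y_i=x_i^{p^{e_i}}$ generate the ideal of $H$ in the local ring of $\GL$ at $1$.
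They also generate the maximal ideal of the local ring of $O$ at $\pi(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $e$, and take $U$ and $w$ as in Chevalley's theorem for $H_e$.
Through $\sigma$, the space $U$ is graded over $G$.
By~\eqref{eq:reduce}, the vector $w$ is homogeneous modulo $G[p^e]$.
Hence there is a basis $\lambda_0,\lambda_1,\dots$ of $U^\ast$ such that $\lambda_0(w)=1$,
$\lambda_j(w)=0$ for $j>0$, and each $\lambda_j$ is supported on the components of $U$ with degrees in a
single coset $g_j+G[p^e]$.
The functions
\[
\xi_j(P)=\lambda_j(wP)/\lambda_0(wP),\qquad j>0,
\]
generate the ideal of $H_e$ locally at $1$.

Let $0\le a\le e$, and twist $U$ and $w$ by raising all matrix coefficients and coordinates to the
power $p^{e-a}$.
The stabilizer of the twisted line is defined by $p^{e-a}$th powers of elements of $I_e$.
These belong to $I_a$, and so that stabilizer contains $H_a$.
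It follows that $\xi_j^{p^{e-a}}$, together with the open set where $\lambda_0(wP)\neq0$,
is left invariant under $H_a$.
Furthermore, $\lambda_j(wP\sigma)=\sum_gc_g\eps^g$, where $g$ ranges over $g_j+G[p^e]$ and
$\sum_gc_g=\lambda_j(wP)$.
The elements $p^{e-a}g$ are all congruent modulo $G[p^a]$.
Thus $\xi_j$ has property~(1), with $e$ and $g_j-g_0$ in the roles of $e_i$ and $h_i$.

For $e=0,1,\dots$ in turn, select among these functions some whose differentials complete those already
selected to a basis of the annihilator of $\h_e$.
This produces the $x_i$, and proves~(1) and~(2).

Let $\widehat R$ be the completed local ring of $\GL$ at $1$.
As $y_i\in I\widehat R$, there is a natural surjection
$\widehat R/(y_1,\dots,y_r)\to\widehat R/I\widehat R$.
Write the target in the form~\eqref{eq:DC}.
The Frobenius map of the local ring of $H$ is finite, and so forming the kernels of its powers commutes
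with completion.
Hence the completed local ring of $H_e$ is obtained by replacing each $a_j$ with $\max(a_j-e,0)$.
The codimension of $\h_e$ in $\End(A)$ is therefore the number of $j$ with $a_j\le e$.
By~(2), the $a_j$ coincide with the $e_i$ up to order.
Thus our surjection is between isomorphic Noetherian rings, and must be injective.
Both claims in~(3) follow because $\widehat R$ is faithfully flat over the local rings of $\GL$ and of $O$,
and $H$ is the fibre of $\pi$ over $\pi(1)$.
\end{proof}

These equations detect integrability.
The last assertion of the next lemma is a form of a result of Sweedler on sequences of divided
powers~\cite{Swe}; see also~\cite{Tir} for commutative algebras.

\begin{lemma}\label{lemma:integrable}
Let $H=\Aut(A)$.
A derivation $D$ is $n$-integrable, where $1\le n\le\infty$,
if and only if $dx_i(D)=0$ whenever $p^{e_i}\le n$.
In particular, $\h_e$ is the set of $p^e$-integrable derivations.
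\end{lemma}

\begin{proof}
If $P=\Id+tD+\cdots$, then $y_i(P)$ equals $\bigl(t\,dx_i(D)\bigr)^{p^{e_i}}$ plus terms of higher degree.
Hence the condition is necessary.
Because the $x_i$ are part of a system of local coordinates, we can choose $P$ with
$x_i(P)=t\,dx_i(D)$ for all $i$.
Hence the condition is sufficient, by Lemma~\ref{lemma:coordinates}(3).
\end{proof}

Only some of the equations are needed for $P$ to carry our grading to a grading.
They are those indexed by the set
\[
J=\{i:p^{e_i}h_i\neq0\}.
\]

\begin{lemma}\label{lemma:transporter}
Suppose that $\sigma\in H$.
Let $R$ be a complete local Noetherian $\F$-algebra with residue field $\F$,
and let $P\in\GL(R)$ reduce to the identity.
Then $P\sigma P^{-1}\in H$ if and only if $y_i(P)=0$ for all $i\in J$.
\end{lemma}

\begin{proof}
We may assume that $R$ is Artinian.
The condition $P\sigma P^{-1}\in H$ means that $\pi(P\sigma)=\pi(P)$ in $O(RG)$.
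Both points reduce to $\pi(1)$ modulo a nilpotent ideal.
By Lemma~\ref{lemma:coordinates}(3), they coincide exactly when each $y_i$ takes the same value on them.
The conclusion follows from $y_i(P\sigma)=\eps^{p^{e_i}h_i}y_i(P)$.
\end{proof}

Finally, we need a converse of~\eqref{eq:reduce} for cyclic groups.
This is a lifting problem for groups of multiplicative type, of the kind studied by Sercombe~\cite{Ser}.
We claim no novelty for it, but include a direct proof.

\begin{lemma}\label{lemma:lifting}
A decomposition of $A$ over $\Z/n\Z$, with $n\geq 1$, whose grading operator belongs to $H_e$,
has a lift over $\Z/p^en\Z$ whose grading operator belongs to $H$.
\end{lemma}

\begin{proof}
Because $H_e=(H_{e-1})_1$, by induction we may assume that $e=1$.
Take $U$ and $w$ as in Chevalley's theorem for $H$,
and take $x_i$ and $y_i$ from Lemma~\ref{lemma:coordinates} applied with the trivial group.
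Let $\lambda(z)$ act on $A_k$ as $z^k$, for $0\le k<n$.
This homomorphism $\lambda\colon\mathbb G_m\to\GL$ maps the group scheme of $n$th roots of unity
into $H_1\subseteq H$.
Hence $w=\sum_kw_k$, with $w_k\lambda(z)=z^{j+kn}w_k$ for a fixed integer $j$.
We have $\pi(\lambda(z))=\beta(z^n)$, where $\beta\colon\mathbb G_m\to O$ sends $v$ to the line spanned by
$\sum_kv^kw_k$.
Let $\tau$ be the tangent vector of $\beta$ at $v=1$.

If $e_i\ge1$, then $x_i^{p^{e_i-1}}$ vanishes on $H_1$ near the identity,
and so $y_i(\lambda(z))$ is divisible by $(z^n-1)^p$ locally at $z=1$.
Thus $y_i\circ\beta$ vanishes to order at least $p$ at $v=1$, and $dy_i(\tau)=0$.
For these $i$, the form $dy_i$ also vanishes on the image of $d\pi$, since $y_i$ is a $p$th power on $\GL$.
For $e_i=0$, the forms $dy_i\circ d\pi=dx_i$ are linearly independent.
Because the $dy_i$ span the cotangent space of $O$, we conclude that $\tau=d\pi(Y)$ for some $Y\in\End(A)$.
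In terms of the action of the Lie algebra $\End(A)$ on $U$, this gives
\[
wY=\sum_k(k+c)w_k
\]
for some $c\in\F$.

All the $w_k$ have the same degree modulo $n$, and so we may replace $Y$ with its component of degree zero
modulo $n$.
Then $Y$ commutes with $\lambda$, whence $w_kY=(k+c)w_k$ for each $k$.
Rational representations preserve Jordan decompositions, and so we may further replace $Y$ with its
semisimple part.

Choose a basis of $A$ whose $l$th element lies in $A_{k_l}$, where $0\le k_l<n$,
and is an eigenvector of $Y$ with eigenvalue $\eta_l$.
Choose an additive map $\phi\colon\F\to\F_p$ with $\phi(1)=1$, and give the $l$th basis element the
degree $k_l-n\phi(\eta_l)\in\Z/pn\Z$.
This defines a lift of the given decomposition.
If a weight $(b_l)$ of the diagonal torus occurs in $w_k$,
then $\sum_lb_lk_l=j+kn$ in $\Z$, and $\sum_lb_l\eta_l=k+c$ in $\F$.
Therefore,
\[
\sum_lb_l\bigl(k_l-n\phi(\eta_l)\bigr)\equiv j-n\phi(c)\pmod{pn}.
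\]
Thus $w$ is homogeneous for the lift, whose grading operator then stabilizes $\F w$, and so belongs to $H$.
\end{proof}

\section{The general case}\label{sec:general}

We now consider an arbitrary graded derivation $D$ of an algebra graded over $\Z/m\Z$,
whose degree $d$ has order $p^s$.
The theorem of Avitabile and Mattarei applies to the reduction of the grading modulo
$\bar m=\gcd(m,pd)=m/p^{s-1}$.
The following result tells when the original modulus can be restored.
The higher derivation implicit in its first condition is not required to be graded,
or to have commuting terms.

\begin{theorem}\label{thm:general}
Let $A=\bigoplus_kA_k$ be a finite-dimensional nonassociative algebra over an algebraically closed field
$\F$ of characteristic $p$, graded over $\Z/m\Z$.
Let $D$ be a graded derivation whose degree $d$ has order $p^s>1$,
and let $A=\bigoplus_k\bar A_k$ be the reduction of the grading modulo $\bar m=m/p^{s-1}$.
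The following conditions are equivalent.
\begin{enumerate}
\item The derivation $D$ is $p^{s-1}$-integrable.
\item Some Laguerre switching of $\bigoplus_k\bar A_k$ along $D$ lifts to a grading of $A$ over $\Z/m\Z$.
\item For every $t\in\F$, every Laguerre switching of $\bigoplus_k\bar A_k$ along $tD$ lifts to a grading
of $A$ over $\Z/m\Z$.
\item For all but finitely many $t\in\F$, every Laguerre switching of $\bigoplus_k\bar A_k$ along $tD$
lifts to a grading of the form $A=\bigoplus_k\LL(A_k)$, for some bijective linear map $\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $H=\Aut(A)$, $G=\Z/m\Z$ and $e=s-1$.
Because $G$ is cyclic, the subgroup $N$ generated by $pd$ equals $G[p^e]$.
Thus the reduced grading has operator $\sigma_e$, which belongs to $H_e$ by~\eqref{eq:reduce}.
The image $z$ of $\eps^d$ in $\F[G/N]$ has order $p$, and we use $\theta$ with $q=p$.
By Lemma~\ref{lemma:integrable}, condition~(1) says that $D\in\h_e$.

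We first prove that~(1), (2) and~(3) are equivalent.
A Laguerre switching along $D$ has grading operator $\theta(Z,z)\sigma_e$.
Here $Z=\gamma(D')-\sum_n(D'')^{p^n}$, where $D'$ and $D''$ are the semisimple and nilpotent parts of $D$.
Both parts are $p$-polynomials in $D$, and the additive map $\gamma$ is given by a $p$-polynomial on the
finite group $\Gamma$.
Hence $Z$ is a $p$-polynomial in $D$.
Since also $D=Z^p-Z$, and $\h_e$ is closed under $p$th powers,
we have $D\in\h_e$ if and only if $Z\in\h_e$.

Next, $Z\in\h_e$ if and only if $\theta(Z,z)\in H_e$.
In fact, $\theta(Z,z)$ is defined over $\F[u]/(u^p)$ and is congruent to $\Id+uZ$ modulo $u^2$,
which gives one implication.
The other follows from Equation~\eqref{eq:theta} and this standard observation:
if $R$ is a commutative $\F$-algebra, $Y\in\h_e\otimes R$, and $v\in R$ satisfies $v^p=0$,
then $\exp(vY)\in H_e(R)$.
To see it, let $\partial$ be the invariant derivation of $R[\GL]$ attached to $Y$.
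Then $\sum_{i<p}v^i\partial^i/i!$ is a ring endomorphism which preserves the ideal of $H_e$,
and its composite with evaluation at $1$ is the point $\exp(vY)$.

Consequently, $D\in\h_e$ if and only if $\theta(Z,z)\sigma_e\in H_e$.
By~\eqref{eq:reduce} and Lemma~\ref{lemma:lifting}, this holds exactly when the Laguerre switching lifts to
a grading over $G$.
The same applies to $tD$, and $\h_e$ is a subspace.
Hence (1), (2) and~(3) are equivalent, and~(4) implies~(1).

Now assume~(1).
To prove~(4) we begin by treating $t$ as an indeterminate.
The series $Z_t=-\sum_{n\ge0}(tD)^{p^n}$ belongs to $\h_e\otimes\F[[t]]$ and satisfies $Z_t^p-Z_t=tD$.
By Equation~\eqref{eq:quotient} and the above observation,
\[
E_p(tD)\,\sigma_e\,E_p(tD)^{-1}=E_p(tD)E_p(ztD)^{-1}\sigma_e=\theta(Z_t,z)\,\sigma_e\in H_e.
\]
Let $K$ be the product of the general linear groups of the spaces $\bar A_k$.
For any $\Psi\in K(\F[[t]])$ congruent to the identity modulo $t$, the map $P=E_p(tD)\Psi$ still satisfies
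\begin{equation}\label{eq:P}
P\sigma_eP^{-1}=\theta(Z_t,z)\,\sigma_e\in H_e.
\end{equation}
We claim that $\Psi$ can be chosen so that $P\sigma P^{-1}\in H$.
By Lemma~\ref{lemma:transporter} we need $x_i(P)=0$ for all $i\in J$.
Let $J_0$ be the set of those $i\in J$ with $e_i<e$ and $h_i\in N$.

The equations with $i\in J\setminus J_0$ hold for every $\Psi$.
Indeed, set $a=\min(e,e_i)$, $f=x_i^{p^{e_i-a}}$ and $h=p^{e_i-a}h_i$.
Then $h\notin N$: this follows from $i\in J$ if $e_i\ge e$, and from $i\notin J_0$ otherwise.
By Lemma~\ref{lemma:coordinates}(1), the function $f$ is left invariant under $H_e$,
and $f(P\sigma_e)=\eps^hf(P)$, with $h$ read in $G/N$.
Left invariance and Equation~\eqref{eq:P} give $f(P\sigma_e)=f(P)$.
Hence $f(P)=0$, and so $x_i(P)=0$.

If $i\in J_0$, the same lemma shows that $x_i$ is invariant under both left and right translation by
$\sigma_e$, and hence under conjugation by it.
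Thus $dx_i$ vanishes on the components of $\End(A)$ of degree outside $N$.
The remaining components span $\Lie K$, and so the forms $dx_i$, for $i\in J_0$,
remain linearly independent on $\Lie K$.
By Hensel's lemma the equations $x_i\bigl(E_p(tD)\Psi\bigr)=0$, for $i\in J_0$, have a solution $\Psi$.
This proves our claim.

It remains to specialize $t$.
Let $\rho_1,\dots,\rho_l$ be an $\F_p$-basis of the group generated by the eigenvalues of $D$,
and consider the affine curve
\[
\mathcal C=\{(t,\zeta_1,\dots,\zeta_l):\zeta_j^p-\zeta_j=t\rho_j\text{ for all $j$}\}.
\]
It is a finite \'etale cover of the $t$-line.
It is irreducible by Artin-Schreier theory, because no nonzero scalar multiple of $t$ has the form $f^p-f$
in $\F(t)$.
Its points over a nonzero $t\in\F$ correspond to the admissible maps $\gamma$ for the derivation $tD$,
through $\gamma(t\rho_j)=\zeta_j$.
The corresponding map $Z(c)$ of Equation~\eqref{eq:Z} is a polynomial function of the point
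$c\in\mathcal C$.
Let $\mathcal Y$ be the closed subscheme of $\mathcal C\times\GL$ consisting of the pairs $(c,\LL)$ with
\[
\LL\sigma\LL^{-1}\in H
\qquad\text{and}\qquad
\LL\sigma_e\LL^{-1}=\theta\bigl(Z(c),z\bigr)\sigma_e.
\]
These conditions say that $\bigoplus_k\LL(A_k)$ is a grading, and lifts the Laguerre switching given by $c$.

The series $\zeta_j=-\sum_{n\ge0}(t\rho_j)^{p^n}$ define an $\F((t))$-point $c$ of $\mathcal C$.
It lies over the generic point, and $Z(c)=Z_t$.
By our claim, $(c,P)$ is an $\F((t))$-point of $\mathcal Y$.
Hence the image of $\mathcal Y$ in $\mathcal C$ is a constructible set containing the generic point,
and so it omits only finitely many points.
Each nonempty fibre over an $\F$-point has an $\F$-point, and~(4) follows.
\end{proof}

\begin{rem}
For an exceptional value of $t$ in condition~(4) a lift still exists, by condition~(3).
What we have not proved is that its components can be taken of the same dimensions as the $A_k$.
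There are no exceptional values if the grading lifts to a grading over $\Z$ for which $D$ is graded,
because graded automorphisms then permute the nonzero multiples of $D$ transitively.
\end{rem}

\section{Deformations of a grading}\label{sec:deformations}

One might hope that a construction unrelated to Laguerre polynomials could move a grading along derivations
which are not integrable enough, or whose degree has some other order.
To rule this out we allow any series $P=\Id+tD+\cdots$ with coefficients in $\End(A)$.
We say that a grading {\em can be deformed along $D$} if, for some such series,
$\bigoplus_gP(A_g[[t]])$ is a grading of $A[[t]]$.

\begin{theorem}\label{thm:deformation}
Let $A=\bigoplus_{g\in G}A_g$ be a finite-dimensional nonassociative algebra over an algebraically closed
field of characteristic $p$, graded over any abelian group $G$.
\begin{enumerate}
\item The bijective linear maps $P$ for which $\bigoplus_gP(A_g)$ is a grading of $A$ form a smooth closed
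subvariety of $\GL$.
\item Let $D$ be a graded derivation of degree $d\neq0$.
If $d$ has order $p^s$, the grading can be deformed along $D$ if and only if $D$ is $p^{s-1}$-integrable.
If $d$ has any other order, finite or infinite, the grading can be deformed along $D$ if and only if $D$ is
$\infty$-integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $H=\Aut(A)$.
The condition $P\sigma P^{-1}\in H$ defines a closed subscheme of $\GL$, whose underlying reduced scheme
$\mathcal T$ is the variety in~(1).
By Lemma~\ref{lemma:transporter}, the ideal of that subscheme is generated at the identity by the $y_i$ with
$i\in J$.
Its radical is generated by the corresponding $x_i$, because these are part of a regular system of parameters.
Hence $\mathcal T$ is smooth at the identity.
For any $P\in\mathcal T$, the translate $\mathcal TP^{-1}$ is the analogous variety for the grading
$\bigoplus_gP(A_g)$.
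Thus $\mathcal T$ is smooth at $P$ as well.

By smoothness, the grading can be deformed along $D$ exactly when $D$ is tangent to $\mathcal T$,
that is, when $dx_i(D)=0$ for all $i\in J$.
We have $\sigma^{-1}(\Id+tD)\sigma=\Id+t\eps^{-d}D$, and so Lemma~\ref{lemma:coordinates}(1) gives
\[
y_i(\Id+t\eps^{-d}D)=\eps^{p^{e_i}h_i}\,y_i(\Id+tD).
\]
If $dx_i(D)\neq0$, comparing the coefficients of $t^{p^{e_i}}$ yields $p^{e_i}h_i=-p^{e_i}d$.
Therefore, $D$ is tangent to $\mathcal T$ if and only if $dx_i(D)=0$ whenever $p^{e_i}d\neq0$.
This concerns the indices with $e_i\le s-1$ if $d$ has order $p^s$, and all indices otherwise.
Assertion~(2) now follows from Lemma~\ref{lemma:integrable}.
\end{proof}

\section{Grading switching in truncated polynomial algebras}\label{sec:examples}

We conclude by comparing our results with the original grading switching on a simple family of algebras.
Let $A=\F[x]/(x^{p^r})$, with $r\ge1$, be graded over $\Z/p^s\Z$ by $\deg x=1$.
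The derivation $D=d/dx$ has degree $-1$, and so the theorem of~\cite{AM} applies to it only when $s=1$.

A higher derivation extending $D$ sends $x$ to $x+t+\cdots$, whose $p^r$th power is $t^{p^r}+\cdots$.
Hence $D$ is not $p^r$-integrable.
If $s>r$, Theorems~\ref{thm:general} and~\ref{thm:deformation} show that the switched grading modulo $p$
does not lift modulo $p^s$, and that the grading cannot be deformed along $D$ at all.
Thus the hypothesis $m\mid pd$ cannot simply be dropped.

If $s\le r$, the substitution $x\mapsto x+t$ defines a graded higher derivation of length $p^{s-1}$ with
commuting terms.
The terms $X_i$ of the associated Witt derivation lower the ordinary degree by $p^i$, whence $E(X)x=x+1$.
By Remark~\ref{rem:nilpotent}, the component of degree $k$ of the new grading is spanned by the powers
$(1+x)^i$ with $i\equiv k\pmod{p^s}$.
For $s=r$ this is the natural grading of $A$ as the group algebra of $\Z/p^r\Z$.

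When $2\le s\le r$, no sequence of automorphisms and Laguerre switchings of gradings over $\Z/p^s\Z$ leads
from the old grading to the new one.
Indeed, such a switching uses a derivation whose degree is a multiple of $p^{s-1}$,
and so leaves the reduction of the grading modulo $p$ unchanged.
In the old grading all elements of degree $1$ modulo $p$ are nilpotent,
and automorphisms preserve this property.
In the new grading the invertible element $1+x$ has degree~$1$.

\end{document}
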